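\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{Algorithm}{Algorithm}

\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\tilde d}
\newcommand{\hc}{\hat c}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\hcost}{\widehat{\mathrm{cost}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\med}{med}

\title{Optimal Fair Coresets without the Strong Oracle}
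\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fair clustering of $n$ points whose distances come from an exact but expensive strong oracle and from a cheap weak oracle that is adversarially wrong on a random constant fraction of the pairs. For fair $k$-median with $\Lambda$ disjoint groups, Braverman et al.\ (2025) built $(1+\eps)$-coresets of size $\Ot(\Lambda k^2/\eps^2)$ with $\Ot(\Lambda k)$ strong queries. We build coresets for fair $(k,z)$-clustering, for every constant $z\ge1$, of size
\[
O\big(k(\Lambda+\log n)\,\eps^{-\max\{2,z\}}\big)
\]
with \emph{no strong queries} and $\Ot(nk)$ weak queries. We prove that this size is optimal up to a constant factor. The additive dependence on $\Lambda$ is new even when all distances are known. The algorithm takes time $k^{O(\log k)}\poly(n)$, which drops to $\Ot(nk)$ if it may make $O(k\log n\log\log n)$ strong queries. Under the planted clique conjecture, every polynomial-time algorithm needs $\Omega(k)$ strong queries.
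\end{abstract}

\section{Introduction}\label{sec:intro}
Center-based clustering summarizes a dataset by a few representative points. In $(k,z)$-clustering we are given a metric space $(\X,d)$ on $n$ points, and we seek a set $\C\subseteq\X$ of at most $k$ centers that minimizes $\sum_{x\in\X}d(x,\C)^z$. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. A \emph{coreset} is a small weighted subset of $\X$ on which every solution has the same cost as on $\X$, up to a factor $1\pm\eps$.

\paragraph{Fair clustering.}
Sending each point to its nearest center can leave a protected group badly represented in some clusters. In $(\alpha,\beta)$-fair clustering, which goes back to Chierichetti, Kumar, Lattanzi, and Vassilvitskii~\cite{CKLV17}, the share of group $j$ in each cluster must lie in $[\alpha_j,\beta_j]$. Groups may overlap. Two points are in the same \emph{class} if they belong to exactly the same groups, and $\Lambda$ denotes the number of classes. Whether a clustering is fair depends only on how much of each class goes to each center. A \emph{fair coreset} preserves the cost for every choice of the centers and of these amounts~\cite{SSS19,HJV19}. The standard construction takes a union of one coreset per class~\cite{HJV19}, and so loses a factor of $\Lambda$.

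\paragraph{Weak-strong oracle model.}
When distances are computed by a large learned model, it is common to keep a cheaper and less reliable model next to it. Bateni, Dharangutte, Jayaram, and Wang~\cite{BDJW24} formalized this as follows.

\begin{definition}[Weak-strong oracle model]\label{def:model}
Fix a constant $\delta<1/2$ and an unknown metric $(\X,d)$. Each unordered pair of distinct points is \emph{corrupted} independently with probability $\delta$, once and for all.
\begin{itemize}
\item A \emph{weak query} on $(x,y)$ returns a value $\td(x,y)$, which equals $d(x,y)$ if the pair is not corrupted. The other values are fixed by an adversary who knows $d$ and the whole set of corrupted pairs.
\item A \emph{strong (point) query} is made on a single point. The algorithm learns $d(x,y)$ once it has made strong queries on both $x$ and $y$.
\end{itemize}
\end{definition}

Bateni et al.\ gave constant-factor approximations with $\Ot(k)$ strong queries,\footnote{The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$.} and showed that any bounded approximation needs $\Omega(k)$ of them. Braverman, Dharangutte, Jiang, Nguyen, Wang, Zhang, and Zhou~\cite{BDJ25} gave the first coresets in the model. Their main theorem is a fair $k$-median coreset of size $\Ot(\Lambda k^2/\eps^2)$, built with $\Ot(\Lambda k)$ strong queries. For $z>1$ they treat only unconstrained clustering, with size and strong query complexity $\Ot(k^2/\eps^3)$.

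Smaller coresets have since been found when all distances are known. Prabhu, Schwiegelshohn, Shyam, and Waingarten~\cite{PSSW26} obtained size $O(k\eps^{-2}\log n)$ for one class and $z\in\{1,2\}$, and hence fair coresets of size $O(\Lambda k\eps^{-2}\log n)$. This leads to our question: \emph{what is the optimal size of a fair coreset, and how many strong queries are needed to attain it?}

\subsection{Our Contributions}
We answer both parts of the question for every constant $z\ge1$. Write $\zeta=\max\{2,z\}$.

\begin{theorem}\label{thm:main}
There is an algorithm in the weak-strong oracle model that, given $n$ points in $\Lambda$ classes and $\eps\in(0,1)$, with high probability computes a fair $(k,\eps)$-coreset for $(k,z)$-clustering of size $O(k(\Lambda+\log n)\eps^{-\zeta})$. It makes no strong queries and $O(nk\log n\log\log n)$ weak queries, and it runs in time $k^{O(\log k)}\poly(n)$.
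\end{theorem}

It is remarked in~\cite{BDJ25} that the $\Omega(k)$ bound of~\cite{BDJW24} carries over to coresets. Theorem~\ref{thm:main} shows that it does not. That bound concerns algorithms that output a clustering, and strong queries may still be needed to \emph{solve} the instance on the coreset. None are needed to \emph{select} the points and their weights.

The size in Theorem~\ref{thm:main} cannot be improved, even with full knowledge of the metric.

\begin{theorem}\label{thm:size}
For every $z\ge1$ there is a constant $c$ such that the following holds. For all $k\ge2$, $\Lambda\ge1$, $\eps\le1/100$ and $n\ge(k\Lambda/\eps)^c$, there is an $n$-point metric with at most $\Lambda$ disjoint groups on which every fair $(k,\eps)$-coreset for $(k,z)$-clustering has size $\Omega(k(\Lambda+\log n)\eps^{-\zeta})$.
\end{theorem}

The term $k\eps^{-2}\log n$ was known from the unconstrained problem~\cite{CLSS22}. Theorem~\ref{thm:size} concerns the standard notion of a fair coreset (Definition~\ref{def:coreset}). It makes no claim about a summary tailored to one pair $(\alpha,\beta)$.

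The running time in Theorem~\ref{thm:main} is polynomial for $k\le2^{\sqrt{\log n}}$. For larger $k$, strong queries buy speed.

\begin{theorem}\label{thm:fast}
With $O(k\log n\log\log n)$ strong queries, the coreset size and the weak query bound of Theorem~\ref{thm:main} are achieved in time $\Ot(nk)$.
\end{theorem}

\begin{theorem}\label{thm:clique}
Let $\delta=1/3$, $\Lambda=1$, $k=2N$, $\kappa=\lceil N^{0.4}\rceil$ and $n=N+N\kappa$. Suppose that an algorithm runs in time $T$, makes at most $k/10$ strong queries, and with probability at least $0.9$ outputs a fair $(k,1/2)$-coreset of size at most $n/10$. Then a planted clique of size $\kappa$ in $G(N,1/2)$ can be detected with advantage at least $1/2$ in time $O(T)+\poly(k)$.
\end{theorem}

This detection problem is conjectured to have no polynomial-time algorithm, and even to require time $N^{\Omega(\log N)}$. Under the first conjecture, the number of strong queries in Theorem~\ref{thm:fast} is optimal for polynomial time up to a factor $O(\log n\log\log n)$; we do not close this gap. Under the second, the factor $k^{O(\log k)}$ in Theorem~\ref{thm:main} is necessary.

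\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\hline
 & $z$ & Fair coreset size & Strong queries & Weak queries\\
\hline
\cite{BDJ25} & $1$ & $\Lambda k^2\eps^{-2}\log^4n\log(n/\eps)$ & $\Lambda k\log^4n$ & $\Lambda nk\log^3n$\\
\cite{PSSW26} & $1,2$ & $\Lambda k\eps^{-2}\log n$ & \multicolumn{2}{l}{(exact distances given)}\\
Theorem~\ref{thm:main} & all & $k(\Lambda+\log n)\eps^{-\zeta}$ & $0$ & $nk\log n\log\log n$\\
Theorem~\ref{thm:fast} & all & $k(\Lambda+\log n)\eps^{-\zeta}$ & $k\log n\log\log n$ & $nk\log n\log\log n$\\
\hline
\end{tabular}
\caption{Fair coresets in general metrics, up to constant factors. Strong queries are point queries.}
\end{table}

\subsection{Technical Overview}
The construction has two phases. The first splits $\X$ into $O(k)$ cells and estimates the distance from each point to the center of its cell. As in~\cite{BDJW24}, an estimate is a median of weak distances to a tight set of $O(\log n)$ points, which we call a \emph{beacon}. Corrupted pairs are evenly spread between \emph{all} pairs of sets of logarithmic size, so tightness can be certified from weak answers alone. We open beacons greedily, in the style of Mettu and Plaxton~\cite{MP03}.

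The difficulty is that the adversary influences which beacons we find. It can steer us to a beacon whose pairs with some distant point are all corrupted, and one missed outlier ruins a coreset. We therefore use region growing~\cite{LR99} to attach to each beacon a coarser estimator that is correct on every point. Some points remain misplaced after we cross-check all estimators. However, a point can be misplaced by a factor $L$ only if its neighborhood carries a share of the cost that is exponential in $L$. This bounds the total damage.

The second phase makes no queries. It repeatedly pairs points of the same cell and class, and shifts weight at random inside each pair, as in pivotal sampling~\cite{DT98}. We analyze it through the dual of the assignment problem, after truncating the costs to far centers. Both of these ideas are due to~\cite{PSSW26}. The centers are shared by all classes and contribute $k\log n$ to the entropy, while the dual has $k\Lambda$ variables. The main new step is a local packing bound for dual solutions, which lets us pay $O(k\Lambda)$ for them with no logarithmic loss. Its proof follows the sampling proofs of shallow packing lemmas (see~\cite{DEG16}).

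\subsection{Additional Related Work}
\paragraph{Coresets for fair clustering.}
Fair coresets were introduced in~\cite{SSS19,HJV19}. The constructions of~\cite{CL19,BFS24,BCJ22,HLLW25} build on Chen's ring sampling~\cite{Chen09}, and their size is at least quadratic in $k$. After~\cite{PSSW26}, Prabhu, Schwiegelshohn, and Shyam~\cite{PSS26} gave near-optimal capacitated coresets in doubling and Euclidean spaces by sampling mass-preserving pairs. Their Euclidean lower bound uses capacities to force load onto centers that favor the omitted points. Our lower bound for $z>2$ uses the same mechanism.

\paragraph{Weak-strong oracle models.}
Pradhan, Bhattacharya, and Jaiswal~\cite{PBJ26} and Friggstad, Jamshidian, and Vakilian~\cite{FJV26} reduced the number of strong queries for constant-factor approximations. The latter also note that the clusters of their hard instance can be recovered with weak queries alone. Anand, Gupta, Jayaram, Lee, and Vakilian~\cite{AGJLV26} use uniform bounds on the corruption between small sets to approximate spanning trees. Raychaudhury, Esmailpour, Galhotra, and Sintos~\cite{REGS26} obtain constant-factor summaries from noisy distance comparisons only. A connection between noisy same-cluster queries and planted cliques appears in~\cite{MS17}.

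\subsection{Road Map}
Section~\ref{sec:prelim} gives definitions and the weak oracle primitives. Section~\ref{sec:partition} computes the cells. Section~\ref{sec:coreset} builds the coreset and proves Theorems~\ref{thm:main} and~\ref{thm:fast}. Section~\ref{sec:lower} proves Theorems~\ref{thm:size} and~\ref{thm:clique}.

\section{Preliminaries}\label{sec:prelim}
Hidden constants may depend on $z$ and $\delta$. High probability means probability $1-n^{-c}$ for any desired constant $c$. As in~\cite{BDJW24,BDJ25}, nonzero distances lie in $[1,\Delta]$ for a known $\Delta=\poly(n)$; see also Remark~\ref{rem:aspect}. We write $\Ball(a,\rho)$ for the closed ball in $\X$, and $\OPT$ for the optimal unconstrained $(k,z)$-clustering cost. We may assume $n\ge2k$, so that $k\le\OPT\le n\Delta^z$. Medians are lower medians. If more than half of a list lies in an interval, then so does its median.

\paragraph{Fair coresets.}
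The classes $\X_1,\dots,\X_\Lambda$ are known to the algorithm. A weighted set is a function $w:\X\to\R_{\ge0}$, and its size is the size of its support. An ordinary set has unit weights. Given centers $\C$, a \emph{constraint} is a function $\Gamma:[\Lambda]\times\C\to\R_{\ge0}$ with $\sum_c\Gamma(t,c)=w(\X_t)$ for all $t$. We put
\[
\cost(w,\C,\Gamma)=\min\Big\{\sum_{x,c}\sigma(x,c)\,d(x,c)^z:\ \sigma\ge0,\ \sum_c\sigma(x,c)=w(x),\ \sum_{x\in\X_t}\sigma(x,c)=\Gamma(t,c)\Big\}.
\]

\begin{definition}[Fair $(k,\eps)$-coreset]\label{def:coreset}
A weighted set $w$ is a fair $(k,\eps)$-coreset if $w(\X_t)=|\X_t|$ for all $t$, and
\[
|\cost(w,\C,\Gamma)-\cost(\X,\C,\Gamma)|\le\eps\cdot\cost(\X,\C,\Gamma)
\]
for every $\C\subseteq\X$ with $|\C|\le k$ and every constraint $\Gamma$.
\end{definition}

By minimizing over the appropriate constraints, such a coreset preserves the $(\alpha,\beta)$-fair cost for all $\alpha,\beta$, as well as the capacitated and unconstrained costs. Minkowski's inequality, applied to each $\sigma$, gives the following.

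\begin{observation}\label{obs:move}
If each point $x$ is moved by a distance $\ell(x)$ while the centers stay fixed, then $\cost(w,\C,\Gamma)^{1/z}$ changes by at most $(\sum_xw(x)\ell(x)^z)^{1/z}$.
\end{observation}

\paragraph{Chaining.}
We use the tail form of Dudley's inequality. Norms of vectors are Euclidean.

\begin{proposition}[{\cite[Theorem 8.1.6]{Ver18}}]\label{prop:dudley}
Let $T\subseteq\R^m$ consist of vectors of norm at most $\varrho$, and let $A\ge1$. Suppose that for every $\alpha\in(0,1]$ the set $T$ is covered by $(2/\alpha)^A$ balls of radius $\alpha\varrho$. If $\xi$ is uniform in $\{\pm1\}^m$ and $y>0$, then $\sup_{t\in T}|\langle\xi,t\rangle|=O(\varrho(\sqrt A+y))$ with probability at least $1-2\exp(-y^2)$.
\end{proposition}

\paragraph{Weak oracle primitives.}
Let $\gamma=(1/2-\delta)/10\le1/20$. Let $b=\lceil C_0\gamma^{-2}\ln n\rceil$ for a large constant $C_0$, and let $h=\lceil b/\gamma^2\rceil$. Both $b$ and $h$ are $\Theta(\log n)$.

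\begin{lemma}\label{lem:corrupt}
With high probability, at most a $\delta+\gamma$ fraction of the pairs in $A\times A'$ is corrupted, simultaneously in all of the following cases:
\begin{enumerate}
\item[(a)] $A,A'\subseteq\X$ are any sets of size at least $b$;
\item[(b)] $A$ is a single point and $A'$ is a ball of $(\X,d)$ with at least $b$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), averaging over subsets reduces to the case $|A|=|A'|=b$. Each unordered pair occurs at most twice in $A\times A'$, so Hoeffding's inequality bounds the failure probability by $\exp(-\gamma^2b^2)$. There are at most $n^{2b}$ choices. For (b), there are at most $n^3$ choices, and each fails with probability at most $\exp(-2\gamma^2b)$.
\end{proof}

For the upper bounds we fix corrupted pairs that satisfy Lemma~\ref{lem:corrupt}, together with arbitrary values on them. All remaining probabilities are over the coins of the algorithm. Call $x$ \emph{bad for $A$} if more than $(\delta+\gamma)|A|$ of the pairs in $\{x\}\times A$ are corrupted. By part (a), fewer than $b$ points are bad for any set $A$ with $|A|\ge b$.

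\begin{definition}
An \emph{estimator} is a function $g:\X\to\R$ with a center $a_g\in\X$ and a radius $\rho_g$. It \emph{fools} $x$ if $|g(x)-d(x,a_g)|>\rho_g$. A \emph{beacon} with center $a$ and radius $\rho$ is a set $W$ of $h$ points, at most $\gamma h$ of which lie outside $\Ball(a,\rho)$. Its estimator is $\phi_W(x)=\med_{y\in W}\td(x,y)$, with the same center and radius. The algorithm does not need to know the centers.
\end{definition}

\begin{observation}\label{obs:beacon}
The estimator of a beacon fools fewer than $b$ points.
\end{observation}
Indeed, if $x$ is not bad for $W$, then all but $(\delta+2\gamma)h<h/2$ of the values $\td(x,y)$ are within $\rho$ of $d(x,a)$. The next lemma is the only place where the strong oracle can enter.

\begin{lemma}\label{lem:list}
Given $Q\subseteq\X$ and $\rho>0$, one can compute a list of beacons $W\subseteq Q$ of radius $\rho$ with the following property. For every $c\in\X$ with $|Q\cap\Ball(c,\rho/12)|\ge2h$, some listed set is also a beacon with center $c$ and radius $\rho/4$. This can be done
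\begin{enumerate}
\item[(a)] with weak queries inside $Q$ only, in time $|Q|^{O(\log|Q|)}\poly(n)$; or
\item[(b)] with $|Q|$ strong queries, in time $O(|Q|^2)$, and with a list of length at most $|Q|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (b), query all of $Q$. For each $q\in Q$, list $h$ points of $Q\cap\Ball(q,\rho/6)$ if there are that many. Any $q\in Q\cap\Ball(c,\rho/12)$ gives the required set.

For (a), call a set $W$ of $h$ points \emph{certified} if, for all $A,A'\subseteq W$ of size at least $\gamma h$, at least half of the pairs in $A\times A'$ have $\td\le\rho/2$. This can be tested in time $2^{O(h)}=\poly(n)$.

We claim that a certified set is a beacon of radius $\rho$. Taking $A=A'=W$ shows that at least $(1/2-\delta-\gamma)h^2\ge\gamma h^2$ pairs have true distance at most $\rho/2$. So for some $a\in W$ the set $A=W\cap\Ball(a,\rho/2)$ has at least $\gamma h$ points. Let $A'=W\setminus\Ball(a,\rho)$. All pairs in $A\times A'$ have true distance more than $\rho/2$. If $|A'|\ge\gamma h$, then at least half of them are corrupted, contrary to Lemma~\ref{lem:corrupt}(a). This proves the claim.

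Enumerate all sequences $S$ of $\lceil\gamma^{-2}\ln|Q|\rceil$ points of $Q$. For each, take $h$ points $x\in Q$ with $\med_{y\in S}\td(x,y)\le\rho/6$, if there are that many, and list this set if it is certified.

Now let $T=Q\cap\Ball(c,\rho/12)$ have at least $2h$ points, and draw $S$ at random from $T$. By Hoeffding's inequality and a union bound over $Q$, with positive probability every $x\in Q$ that is not bad for $T$ has its median within $\rho/12$ of $d(x,c)$. For such an $S$, at least $2h-b\ge h$ points qualify, and fewer than $b$ of the qualifying points lie outside $\Ball(c,\rho/4)$. The chosen set is certified, because the fraction of pairs with $\td>\rho/2$ in any tested $A\times A'$ is at most $2b/(\gamma h)+\delta+\gamma<1/2$.
\end{proof}

\section{A Constant-Factor Partition for \texorpdfstring{$(k,z)$}{(k,z)}-Clustering}\label{sec:partition}
In this section we ignore the classes and prove the following.

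\begin{theorem}\label{thm:partition}
There is an algorithm that computes a set $Z$ of $O(k\log n)$ points, a partition of $\X\setminus Z$ into at most $3k$ cells $P_j$, and numbers $r(x)>0$ for $x\notin Z$. With high probability there are points $a_j\in\X$ such that
\[
\sum_{x\notin Z}r(x)^z=O(\OPT)
\qquad\text{and}\qquad
\sum_j\ \sum_{x\in P_j:\ d(x,a_j)>r(x)}\Big(\frac{d(x,a_j)}{r(x)}\Big)^z=O(k\log n).
\]
It can be run within the query and time bounds of either Theorem~\ref{thm:main} or Theorem~\ref{thm:fast}.
\end{theorem}

We call the points in the second sum \emph{strays}.

\paragraph{The algorithm.}
The first procedure takes a guess $f$ for $\OPT/k$. It keeps a set $U$ of uncovered points and a family of open beacons $W_j$, with centers $a_j$, radii $\rho_j$ and estimators $\phi_j$. To \emph{capture with $j$ at scale $\rho$} means to move every $x\in U$ with $\phi_j(x)\le9\rho$ from $U$ to $P_j$, and to set $r(x)=10\rho$. Below, $C_1$ is a large constant.

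\begin{Algorithm}[\textsc{Cover}$(f)$]\label{alg:cover}
Let $U=\X$ and $\rho_{\max}=(f/h)^{1/z}$. The \emph{scales} are $2^{-t}\rho_{\max}$ for $0\le t\le\lceil\log_2n\rceil$. For each scale $\rho$, in increasing order:
\begin{enumerate}
\item Capture with every open beacon at scale $\rho$.
\item Form $Q$ by taking each point of $U$ independently with probability $\min\{1,4h\rho^z/f\}$.
\item Go through the list of Lemma~\ref{lem:list} for $(Q,\rho)$. If the current beacon $W$ has $\phi_W(x)\le\rho$ for at least $f/\rho^z$ points $x\in U$, then open it with radius $\rho$ and capture with it at scale $\rho$.
\item Let $U_\rho$ be the current set $U$.
\end{enumerate}
Abort as soon as more than $3k$ beacons are open, more than $C_1kh$ points have been sampled in total, or $\sum_\rho|U_\rho|\rho^z>C_1kf$.
\end{Algorithm}

The second procedure is applied to a run of \textsc{Cover} that did not abort.

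\begin{Algorithm}[\textsc{Screen}]\label{alg:screen}
Write $E_j(u)=\{x\in\X:\phi_j(x)\le u\rho_j\}$.
\begin{enumerate}
\item For each open beacon $j$, let $\ell_j$ be the least integer $\ell\ge1$ with $|E_j(2\ell+1)|\le(1+\gamma)|E_j(2\ell-1)|$.
\item Draw $h$ independent uniform points from $E_j(2\ell_j-1)$, and let $\psi_j(x)$ be the median weak distance from $x$ to them. This is an estimator with center $a_j$ and radius $2\ell_j\rho_j$.
\item Keep $x\in P_j$ in its cell only if every estimator $g$ among the $\phi_i$ and $\psi_i$ satisfies
\[
g(x)\le\med_{y\in W_j}g(y)+2r(x)+2\rho_g.
\]
Let $Z$ consist of the rejected points and the points left in $U$.
\end{enumerate}
\end{Algorithm}

\paragraph{The analysis.}
We show that \textsc{Cover} succeeds when $f$ is large enough, that the estimators $\psi_j$ fool no point, and that the strays do little damage. We will often use that $f/\rho^z\ge h>2b$ at every scale.

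\medskip\noindent\textbf{Step I: the cost of the cover.}

\begin{lemma}\label{lem:cover}
If $f\ge\OPT/k$, then with high probability \textsc{Cover}$(f)$ does not abort. For every $f$, a run that does not abort leaves $O(kh)$ points in $U$, and its captured points satisfy $\sum_xr(x)^z=O(kf)$.
\end{lemma}
\begin{proof}
We start with the second statement. The last abort rule gives $|U_{\rho_{\max}}|\le C_1kh$. The points captured at the smallest scale contribute at most $10^zf$ in total. A point captured at any other scale $\rho$ lies in $U_{\rho/2}$, so these points contribute at most $20^zC_1kf$.

For the first statement, consider the run with the abort rules switched off. Let $\C^*$ be an optimal set of centers.

\emph{The number of beacons.} Suppose that $j$ is opened at scale $\rho$, and that $i$ was opened before it. Of the at least $h$ points of $U$ with $\phi_j\le\rho$, some point $x$ is fooled by neither $\phi_i$ nor $\phi_j$. Since $x\in U$, we have $\phi_i(x)>9\rho$. Hence $d(x,a_i)>8\rho$ and $d(x,a_j)\le2\rho$, so $d(a_i,a_j)>6\rho$. The balls $\Ball(a_j,3\rho_j)$ are therefore disjoint, and at most $k$ of them meet $\C^*$. Each of the others has at least $f/\rho_j^z-b\ge f/(2\rho_j^z)$ points in $\Ball(a_j,2\rho_j)$, and these points pay at least $f/2$ under $\C^*$. So at most $k+2\OPT/f\le3k$ beacons are opened.

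\emph{The uncovered points.} We claim that with high probability
\begin{equation}\label{eq:sparse}
|U_\rho\cap\Ball(c,\rho/12)|<2f/\rho^z\qquad\text{for all }c\in\C^*\text{ and all scales }\rho.
\end{equation}
Suppose that the ball has at least $2f/\rho^z$ points of $U$ when $Q$ is drawn. By a Chernoff bound, $Q$ contains at least $2h$ of them. Then some listed $W$ is a beacon with center $c$ and radius $\rho/4$, so $\phi_W\le\rho$ on all but fewer than $b$ points of the ball. If $W$ is opened, fewer than $b$ points of the ball stay in $U$. If it is not opened, fewer than $f/\rho^z+b$ were in $U$ at its turn. This proves~\eqref{eq:sparse}.

We now sum $\rho^z$ over the pairs $(x,\rho)$ with $x\in U_\rho$. At most $3kb$ points are fooled by some beacon opened during the run, and each contributes at most $2\rho_{\max}^z=2f/h$. The pairs with $d(x,\C^*)>\rho/12$ contribute at most $2\cdot12^z\OPT$.

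For the remaining pairs, fix $c\in\C^*$. Let $G_\rho$ be the set of points of $\Ball(c,\rho/12)$ that no opened beacon fools. Let $\rho^*$ be the first scale with $G_{\rho^*}\not\subseteq U_{\rho^*}$, or $\rho_{\max}$ if there is none.
\begin{itemize}
\item The scale $\rho^*$ contributes at most $2f$, by~\eqref{eq:sparse}.
\item For $\rho<\rho^*$ we have $G_\rho\subseteq G_{\rho^*/2}\subseteq U_{\rho^*/2}$. By~\eqref{eq:sparse} at scale $\rho^*/2$ and a geometric sum, these scales contribute at most $4f$.
\item Let $\rho>\rho^*$. Some beacon $j$ with $\rho_j\le\rho^*$ has captured a point of $G_{\rho^*}$ at a scale at most $\rho^*$, so $d(c,a_j)\le11\rho^*$. Every $y\in G_\rho$ then has $\phi_j(y)\le\rho/12+12\rho^*\le9\rho$, and so $y\notin U_\rho$. These scales contribute nothing.
\end{itemize}
Altogether, $\sum_\rho|U_\rho|\rho^z\le(7+2\cdot12^z)kf$.

\emph{The samples.} Let $Q_\rho$ be the sample at scale $\rho$, and let $\mu_\rho$ be its expected size given the past. The last bound gives $\sum_\rho\mu_\rho=O(kh)$. The variable $\exp(\sum_\rho(|Q_\rho|-2\mu_\rho))$ has expectation at most $1$. By Markov's inequality, $\sum_\rho|Q_\rho|=O(kh)$ with high probability. So no abort rule applies when $C_1$ is large.
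\end{proof}

\noindent\textbf{Step II: estimators that fool no point.}

\begin{lemma}\label{lem:psi}
With high probability, no $\psi_j$ fools any point.
\end{lemma}
\begin{proof}
Let $E=E_j(2\ell_j-1)$ and $A=\Ball(a_j,2\ell_j\rho_j)$. By the opening rule, $|E|\ge h$. Apart from the fewer than $b$ points fooled by $\phi_j$, we have $E\subseteq A\subseteq E_j(2\ell_j+1)$. Hence $b\le|A|\le(1+2\gamma)|E|$.

Fix $x\in\X$. By Lemma~\ref{lem:corrupt}(b), the number of $y\in E$ that lie outside $A$ or form a corrupted pair with $x$ is at most $b+(\delta+\gamma)|A|\le(\delta+3\gamma)|E|$. For every other $y\in E$, the value $\td(x,y)$ is within $2\ell_j\rho_j$ of $d(x,a_j)$. By Hoeffding's inequality, more than half of the $h$ draws are of the latter kind with high probability. Take a union bound over $x$ and $j$.
\end{proof}

We condition on this event for the rest of the section.

\begin{lemma}\label{lem:screen}
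\textsc{Screen} rejects at most $3kb$ points. If $x\in P_j$ is kept, and $g$ is one of the $\phi_i$ or $\psi_i$ and does not fool $x$, then
\begin{equation}\label{eq:screen}
d(x,a_j)\le2d(a_g,a_j)+3r(x)+4\rho_g.
\end{equation}
\end{lemma}
\begin{proof}
All but $\gamma h+b<h/2$ points of $W_j$ lie in $\Ball(a_j,\rho_j)$ and are not fooled by $g$. So $\med_{y\in W_j}g(y)$ is within $\rho_j+\rho_g$ of $d(a_j,a_g)$. Note also that $\rho_j\le r(x)/10$ for $x\in P_j$.

If no estimator fools $x$, then $d(x,a_j)\le r(x)$ and $g(x)\le d(a_j,a_g)+r(x)+\rho_g$ for all $g$, so $x$ is kept. This gives the first statement. For the second, combine the test with $d(x,a_j)\le g(x)+\rho_g+d(a_g,a_j)$.
\end{proof}

\noindent\textbf{Step III: charging the strays.}
For a kept point $x\in P_j$, let $L(x)=d(x,a_j)/r(x)$.

\begin{lemma}\label{lem:stray}
We have $\sum_{x:\,L(x)>1}L(x)^z=O(kb)$.
\end{lemma}
\begin{proof}
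Each stray is fooled by its own beacon, so there are at most $3kb$ strays. It suffices to treat the set $F$ of strays with $L(x)\ge16$. For $x\in F\cap P_j$, put
\[
\kappa_x=d(x,a_j)/10\ge L(x)\rho_j,\qquad A_x=\Ball(a_j,\kappa_x).
\]
Since $3r(x)<2\kappa_x$, inequality~\eqref{eq:screen} shows that
\begin{equation}\label{eq:fooled}
\text{each }g\text{ among the }\phi_i,\psi_i\text{ with }d(a_g,a_j)\le2\kappa_x\text{ and }\rho_g\le\kappa_x\text{ fools }x.
\end{equation}

We give each $y\in\X$ a budget $\bar r(y)^z$. If $y$ was captured by a beacon $i$ with $d(y,a_i)\le r(y)$, let $\bar r(y)=r(y)$. For the other $O(kh)$ points, let $\bar r(y)=\rho_{\max}$. By Lemma~\ref{lem:cover}, the total budget is $O(kf)$. The lemma therefore follows from the next two claims.

\emph{Each point $y$ lies in $A_x$ for fewer than $b$ points $x\in F$.} Among these points $x$, let $x_0$ minimize $\kappa_x$, and let $i$ be its cell. For each of them, say $x\in P_j$, we have $d(a_i,a_j)\le2\kappa_x$ and $\rho_i\le\kappa_x$. By~\eqref{eq:fooled}, $\phi_i$ fools all of them, and Observation~\ref{obs:beacon} applies.

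\emph{The budget of $A_x$ is $\Omega(L(x)^zf)$.} Let $x\in F\cap P_j$. Choose an open beacon $i$ that maximizes
\[
\ell=\frac{\kappa_x-d(a_i,a_j)}{\rho_i}.
\]
The choice $i=j$ shows that $\ell\ge L(x)\ge16$, and so $d(a_i,a_j)\le\kappa_x$. Since $\psi_i$ does not fool $x$, \eqref{eq:fooled} forces $2\ell_i\rho_i>\kappa_x\ge\ell\rho_i$. Thus $p=\lfloor\ell/8\rfloor$ is less than $\ell_i$. The definition of $\ell_i$ and the opening rule give
\[
|E_i(2p+1)|\ge(1+\gamma)^p|E_i(1)|\ge(1+\gamma)^pf/\rho_i^z.
\]
At least half of these points are not fooled by $\phi_i$. As $2p+2\le3\ell/8$, they lie in $A'=\Ball(a_i,3\ell\rho_i/8)\subseteq A_x$.

Every $y\in A'$ has $\bar r(y)\ge\rho_i$. Otherwise $y$ was captured by a beacon $i'$ with $d(y,a_{i'})\le r(y)<\rho_i$. Then $\rho_{i'}<\rho_i/10$ and $d(a_{i'},a_i)\le\ell\rho_i/2$. This gives $(\kappa_x-d(a_{i'},a_j))/\rho_{i'}>5\ell$, contrary to the choice of $i$. So the budget of $A_x$ is at least $(1+\gamma)^pf/2=\Omega(L(x)^zf)$.
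\end{proof}

\paragraph{Wrapping up the proof of Theorem~\ref{thm:partition}.}
Run a binary search over $f\in\{1,2,4,\dots,2^{\lceil\log_2(n\Delta^z)\rceil}\}$. With high probability, no run with $f\ge\OPT/k$ aborts. After $O(\log\log n)$ runs we then have an $f$ whose run did not abort, such that either $f=1$ or the run for $f/2$ aborted. Hence $f\le2\OPT/k$. Apply \textsc{Screen} to the run for $f$. Lemmas~\ref{lem:cover}, \ref{lem:screen} and~\ref{lem:stray} give the stated guarantees.

A run samples $O(kh)$ points, and every weak query involves one of them. \textsc{Screen} makes $O(nkh)$ further weak queries. The total is $O(nk\log n\log\log n)$. With Lemma~\ref{lem:list}(a) there are no strong queries, and the time is $2^{O(\log^2(kh))}\poly(n)=k^{O(\log k)}\poly(n)$. With Lemma~\ref{lem:list}(b), a run makes $O(kh)$ strong queries and evaluates $O(kh)$ beacons in time $O(nh)$ each. The total time is then $\Ot(nk)$. \qed

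\begin{remark}[Arbitrary aspect ratio]\label{rem:aspect}
The bound on $\Delta$ is unnecessary if we may read all weak answers. With Lemma~\ref{lem:list}(a), the decisions of \textsc{Cover}$(f)$ depend on $f$ only through tests $\td(x,y)\le c\rho$ with $c\in\{\frac16,\frac12,1,9\}$. These tests change at $O(n^2\log n)$ positive values $f_1<f_2<\cdots$, and they are constant on each interval $[f_i,f_{i+1})$. Below $f_1$ no set is certified, so the run aborts unless $n=O(kh)$, in which case we take $Z=\X$. Otherwise Lemma~\ref{lem:cover} gives $f_1\le\OPT/k$. A binary search over the $f_i$ then finds, with high probability, a successful run with $f_i\le\OPT/k$.
\end{remark}

\section{Fair Coresets for \texorpdfstring{$(1+\eps)$}{(1+eps)}-Approximate \texorpdfstring{$(k,z)$}{(k,z)}-Clustering}\label{sec:coreset}
We first treat instances without strays. Let $Y$ be a set of at most $n$ points, each with a class and a location in $\X$; locations may coincide. Suppose that $Y$ is split into at most $3k\Lambda$ nonempty \emph{blocks}, each inside one class. Suppose also that each block $B$ has an anchor $a_B\in\X$, and that we have numbers $r(x)>0$ and $R$ with
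\[
d(x,a_B)\le r(x)\ \text{ for }x\in B,\qquad\sum_{x\in Y}r(x)^z\le R.
\]
Put $D=k(\Lambda+\log n)$, and let $C_2$ be a large constant.

\begin{theorem}\label{thm:thin}
Let $m_0\ge C_2D$ and $\theta_0=(D/m_0)^{1/\zeta}$. Given only the blocks, $r$, $R$ and $m_0$, Algorithm~\ref{alg:thin} with high probability takes time $O(n)$ and returns a weighted subset $w$ of $Y$ of size at most $m_0$ such that
\begin{enumerate}
\item[(a)] $w(B)=|B|$ for every block $B$, and $w(x)r(x)^z\le\max\{r(x)^z,20R/m_0\}$ for every $x$;
\item[(b)] $\cost(w,\C,\Gamma)+R=(1\pm O(\theta_0))(\cost(Y,\C,\Gamma)+R)$ for all $\C\subseteq\X$ with $|\C|\le k$ and all $\Gamma$.
\end{enumerate}
\end{theorem}

\paragraph{The algorithm.}
Each round removes a constant fraction of the support.

\begin{Algorithm}[\textsc{Thin}]\label{alg:thin}
Start with $w\equiv1$. While the size $m$ of $w$ exceeds $m_0$:
\begin{enumerate}
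\item For each block $B$, let $s_B^z=\frac4{w(B)}\sum_{x\in B}w(x)r(x)^z$. For $x\in B$, let $s(x)=\max\{r(x),s_B\}$.
\item Let $\tau=10R/m$. Call $x$ \emph{light} if $0<w(x)s(x)^z\le\tau$. Inside each block, split all but at most one of the light points into pairs $p=(x_p,y_p)$. Let $\omega_p=\min\{w(x_p),w(y_p)\}$.
\item Draw independent uniform signs $\xi_p$. Form $w'$ from $w$ by adding $\xi_p\omega_p$ at $x_p$ and subtracting it at $y_p$, for every $p$. If this increases $\sum_xw(x)r(x)^z$, negate all the signs.
\item Replace $w$ by $w'$.
\end{enumerate}
\end{Algorithm}

\paragraph{The analysis.}
The main task is to bound the error of one round.

\begin{lemma}\label{lem:round}
Consider a round that starts with size $m$, and let $\theta=(D/m)^{1/\zeta}$. With high probability, $\cost(w',\C,\Gamma)+R=(1\pm O(\theta))(\cost(w,\C,\Gamma)+R)$ for all $\C$ and $\Gamma$.
\end{lemma}

\noindent\textbf{Step I: the invariants and the convergence.}
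A round preserves every $w(B)$ and satisfies $0\le w'\le2w$. The change in $\sum_xw(x)r(x)^z$ is linear in the signs, so this sum stays at most $R$. Since $s(x)^z\le r(x)^z+s_B^z$, we have
\begin{equation}\label{eq:mass}
\sum_{x\in B}w(x)s(x)^z\le\tfrac54w(B)s_B^z,\qquad\sum_{x\in Y}w(x)s(x)^z\le5R.
\end{equation}
A point whose weight changes is light, so $w'(x)r(x)^z\le2\tau\le20R/m_0$. This proves Theorem~\ref{thm:thin}(a).

By~\eqref{eq:mass}, at least $m/2$ points are light, so there are at least $(m/2-3k\Lambda)/2\ge m/8$ pairs. For each pair, fix a sign that reduces one of its weights to zero. With high probability, between a quarter and three quarters of the pairs draw that sign. So the size drops by at least $m/32$, whether or not the signs are negated. Hence the total time is $O(n)$, and the values of $\theta$ over all rounds sum to $O(\theta_0)$. Theorem~\ref{thm:thin}(b) thus follows from Lemma~\ref{lem:round}, which we prove in Steps II--IV.

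\medskip\noindent\textbf{Step II: passing to the dual.}
Fix the state of the round before the signs are drawn. Let $V$ be the set of paired points, and write $\omega(x)=\omega_p$ for $x\in\{x_p,y_p\}$. Fix centers $\C$. The elements of $I=[\Lambda]\times\C$ are called \emph{slots}. A point or block of class $t$ may use only the slots $(t,c)$, and all minima below range over such slots.

For $x\in B$ and a slot $i=(t,c)$, put $d_{Bi}=d(a_B,c)$, and define the truncated cost
\[
\hc(x,i)=\begin{cases}d(x,c)^z&\text{if }d_{Bi}\le s(x)/\theta,\\ d_{Bi}^z&\text{otherwise.}\end{cases}
\]
Then $\hc(x,i)=(1\pm O(\theta))\,d(x,c)^z$. So it suffices to prove Lemma~\ref{lem:round} for the optimum $\hcost$ under the costs $\hc$. Put
\[
q(x,i)=1+\min\{d_{Bi}/s(x),\,1/\theta\},\qquad e(x,i)=z\,s(x)^zq(x,i)^{z-1}.
\]
Define $q(B,i)$ and $e(B,i)$ in the same way, with $s_B$ in place of $s(x)$. The mean value theorem and the inequality $s_B\le s(x)$ give
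\begin{equation}\label{eq:env}
|\hc(x,i)-d_{Bi}^z|\le e(x,i),\qquad e(B,i)\le e(x,i),\qquad q(x,i)\le q(B,i)\le2/\theta.
\end{equation}

For $\lambda\in\R^I$, let $F_\lambda(x)=\min_i(\hc(x,i)-\lambda_i)$. By linear programming duality, for $v\in\{w,w'\}$,
\begin{equation}\label{eq:dual}
\hcost(v,\C,\Gamma)=\max_\lambda\Big(\sum_xv(x)F_\lambda(x)+\sum_i\lambda_i\Gamma(i)\Big).
\end{equation}
Moreover, if $\lambda$ is optimal, then an optimal assignment sends $x$ only to slots that attain $F_\lambda(x)$.

The \emph{home} $\eta_\lambda(B)$ of a block is the first slot, in a fixed order, that minimizes $d_{Bi}^z+2e(B,i)-\lambda_i$. We call $\eta_\lambda$ a \emph{home map}. For a home map $\eta$, write $\eta_x=\eta(B)$ for $x\in B$. For this $\eta$ and \emph{any} $\lambda\in\R^I$, define
\[
u_p=\omega_p\big(\hc(x_p,\eta_{x_p})-\hc(y_p,\eta_{y_p})\big),\qquad
g_\lambda(x)=\omega(x)\big(\hc(x,\eta_x)-\lambda_{\eta_x}-F_\lambda(x)\big)\ge0\quad(x\in V).
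\]
The two points of a pair have the same home, and so
\begin{equation}\label{eq:split}
\sum_x(w'(x)-w(x))F_\lambda(x)=\sum_p\xi_pu_p-\sum_p\xi_p\big(g_\lambda(x_p)-g_\lambda(y_p)\big).
\end{equation}

\noindent\textbf{Step III: counting the dual solutions.}

\begin{lemma}\label{lem:loads}
Consider finitely many items. Each has a set of usable slots, a cost for each of them, and its own tie-breaking order. Let $\pi_\lambda$ send each item to its first slot $i$ that minimizes the cost minus $\lambda_i$. If $\pi_\lambda$ and $\pi_{\lambda'}$ send the same number of items to each slot, then $\pi_\lambda=\pi_{\lambda'}$.
\end{lemma}
\begin{proof}
The assignment $\pi_\lambda$ has minimum total cost among assignments with its loads, and so does $\pi_{\lambda'}$. Their total costs are therefore equal. Hence, for every item, both assigned slots are minimizers for both $\lambda$ and $\lambda'$. The tie-breaking rule makes them equal.
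\end{proof}

Taking the blocks as items, we see that each $\C$ has at most $\binom{4k\Lambda}{k\Lambda}\le2^{4k\Lambda}$ home maps. The next lemma is the local packing bound. It does not depend on the radius $\varrho$.

\begin{lemma}\label{lem:pack}
Fix $\C$, a home map $\eta$, $\varrho>0$ and $\alpha\in(0,1]$. If $N$ vectors $g_\lambda$ have norm at most $\varrho$ and pairwise distances at least $\alpha\varrho$, then $\ln N=O(k\Lambda\ln(2/\alpha))$.
\end{lemma}
\begin{proof}
Assume $N\ge2$. Give $V\times[0,\varrho^2]$ the product of the counting and Lebesgue measures, and let $A_\lambda=\{(x,t):t<g_\lambda(x)^2\}$. Each of the $N$ sets has measure at most $\varrho^2$. Since the vectors are nonnegative, the symmetric difference of any two has measure
\[
\sum_x|g_\lambda(x)^2-g_{\lambda'}(x)^2|\ge\|g_\lambda-g_{\lambda'}\|^2\ge\alpha^2\varrho^2.
\]
Draw a Poisson process $\Pi$ of rate $3\ln N/(\alpha\varrho)^2$. The traces $A_\lambda\cap\Pi$ fail to be distinct with probability at most $\binom N2N^{-3}\le1/4$. Their average size exceeds $6\alpha^{-2}\ln N$ with probability at most $1/2$. So we can fix a finite set $\Pi$ on which there are at least $N/2$ distinct traces of size at most $y=12\alpha^{-2}\ln N$.

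Regard $(x,t)\in\Pi$ as an item. Its costs are $\hc(x,i)$, except that the cost of its home $\eta_x$ is lowered by $\sqrt t/\omega(x)$. Ties favor the home. Then $\pi_\lambda$ sends $(x,t)$ away from home exactly when $(x,t)\in A_\lambda$. By Lemma~\ref{lem:loads}, the load vector of $\pi_\lambda$ determines the trace. If the trace has size at most $y$, this integer vector is within $\ell_1$-distance $2y$ of the load vector in which every item is at home. Therefore
\[
\frac N2\le2^{|I|}\binom{|I|+\lfloor2y\rfloor}{|I|}\le\Big(6\Big(1+\frac{2y}{|I|}\Big)\Big)^{|I|}.
\]
For $\nu=\ln N/|I|$ this gives $\nu\le\ln(288/\alpha^2)+\ln(1+\nu)$, and so $\nu=O(\ln(2/\alpha))$.
\end{proof}

Let $M=4z\tau(2/\theta)^{z-1}$. Let $V^+\subseteq V$ be the set of points that gain weight in the round, and write $\|g\|_+^2=\sum_{x\in V^+}g(x)^2$.

\begin{lemma}\label{lem:conc}
With high probability, for all $\C$, all home maps $\eta$, and all $\lambda$ with $\|g_\lambda\|_\infty\le M$,
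\[
\Big|\sum_x(w'(x)-w(x))F_\lambda(x)\Big|=O\Big(\sqrt D\,\big(\|u\|+\|g_\lambda\|_+\big)+DM\Big).
\]
\end{lemma}
\begin{proof}
The maps $g\mapsto(g(x_p)-g(y_p))_p$ and $g\mapsto((g(x_p)^2-g(y_p)^2)/M)_p$ vanish at $0$ and are $O(1)$-Lipschitz on $[0,M]^V$. By Lemma~\ref{lem:pack}, Proposition~\ref{prop:dudley} applies with $A=O(k\Lambda)$ to the images of $\{g_\lambda:\|g_\lambda\|\le\varrho,\ \|g_\lambda\|_\infty\le M\}$ under these maps. We apply it with $y$ a large multiple of $\sqrt D$, for each $\varrho=2^jM\sqrt D$ with $0\le j\le\log_2n$. We also apply Hoeffding's inequality to $u$.

There are $n^k\cdot2^{4k\Lambda}\cdot O(\log n)=\exp(O(D))$ choices of $(\C,\eta,j)$. So with high probability, for all of them and all $g=g_\lambda$ with $\|g\|_\infty\le M$, we have $|\sum_p\xi_pu_p|=O(\sqrt D\|u\|)$ and
\[
\Big|\sum_p\xi_p(g(x_p)-g(y_p))\Big|+\frac1M\Big|\sum_p\xi_p(g(x_p)^2-g(y_p)^2)\Big|=O\big(\sqrt D\|g\|+DM\big).
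\]
These bounds are unchanged if all signs are negated. For the signs actually used, the second sum equals $2\|g\|_+^2-\|g\|^2$. Hence $\|g\|^2\le2\|g\|_+^2+O(M\sqrt D\|g\|+DM^2)$, which gives $\|g\|=O(\|g\|_++M\sqrt D)$. Now use~\eqref{eq:split}.
\end{proof}

\noindent\textbf{Step IV: bounding the norms by the cost.}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Assume the event of Lemma~\ref{lem:conc}, and fix $\C$ and $\Gamma$, which we drop from the notation. Let $v\in\{w,w'\}$ have the larger value of $\hcost$, and let $\lambda$ be optimal for $v$. By~\eqref{eq:dual},
\begin{equation}\label{eq:gap}
|\hcost(w')-\hcost(w)|\le\Big|\sum_x(w'(x)-w(x))F_\lambda(x)\Big|.
\end{equation}
Take $\eta=\eta_\lambda$. Among the slots that attain $F_\lambda(x)$, let $i_x$ be one with the least $\hc(x,i)$. Then $\sum_xv(x)\hc(x,i_x)\le\hcost(v)$. Define
\[
\Psi=\sum_xv(x)\,s(x)^z\,q(x,i_x)^{2z-2}.
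\]
For $1\le q\le2/\theta$ we have $q^{2z-2}\le(2/\theta)^{\zeta-2}q^z$. Also $s(x)^zq(x,i)^z\le(s(x)+d_{Bi})^z=O(s(x)^z+\hc(x,i))$. Together with~\eqref{eq:mass} and $v\le2w$, this gives
\begin{equation}\label{eq:psi}
\Psi=O\big(\theta^{2-\zeta}(\hcost(v)+R)\big).
\end{equation}
By~\eqref{eq:env} and the definition of the home, every $x\in B$ satisfies
\begin{equation}\label{eq:margin}
0\le\hc(x,\eta_x)-\lambda_{\eta_x}-F_\lambda(x)\le e(x,\eta_x)+e(x,i_x)+2e(B,i_x)-2e(B,\eta_x).
\end{equation}
Paired points are light, so for $x\in V$ and every slot $i$ that $x$ may use,
\begin{equation}\label{eq:light}
g_\lambda(x)\le\omega(x)\big(e(x,\eta_x)+3e(x,i_x)\big)\le M,\qquad
\big(\omega(x)e(x,i)\big)^2\le z^2\tau\,\omega(x)s(x)^zq(x,i)^{2z-2}.
\end{equation}

\emph{The assigned slots.} For $x\in V^+$ we have $\omega(x)\le w(x)\le w'(x)$, and so $\omega(x)\le v(x)$. By~\eqref{eq:light}, $\sum_{x\in V^+}(\omega(x)e(x,i_x))^2\le z^2\tau\Psi$.

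\emph{The home slots.} Call $y\in B$ \emph{central} if $s(y)=s_B$. By Markov's inequality, the other points of $B$ have $w$-weight at most $w(B)/4$. Since $v\le2w$ and $v(B)=w(B)$, the central points have $v$-weight at least $w(B)/2$. For a central point $y$, \eqref{eq:margin} gives $e(B,\eta(B))\le3e(y,i_y)$, and hence $q(B,\eta(B))^{2z-2}\le9q(y,i_y)^{2z-2}$. Using~\eqref{eq:light}, \eqref{eq:env} and~\eqref{eq:mass}, we get
\[
\sum_{x\in V\cap B}\big(\omega(x)e(x,\eta_x)\big)^2
\le\tfrac54z^2\tau\,w(B)s_B^z\,q(B,\eta(B))^{2z-2}
\le23z^2\tau\sum_{y\in B}v(y)s(y)^zq(y,i_y)^{2z-2}.
\]
The sum over all blocks is $O(\tau\Psi)$.

By~\eqref{eq:env}, $|u_p|\le\omega_p(e(x_p,\eta_{x_p})+e(y_p,\eta_{y_p}))$. So $\|u\|^2+\|g_\lambda\|_+^2=O(\tau\Psi)$, and Lemma~\ref{lem:conc} bounds~\eqref{eq:gap} by $O(\sqrt{D\tau\Psi}+DM)$. Now $D\tau=10R\theta^\zeta$, and so $DM=O(R\theta^{\zeta+1-z})=O(\theta R)$. With~\eqref{eq:psi} we obtain
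\[
|\hcost(w')-\hcost(w)|=O\Big(\theta\sqrt{R(\hcost(v)+R)}+\theta R\Big)=O(\theta)\,(\hcost(v)+R).
\]
Since $\theta\le C_2^{-1/\zeta}$ is small, the lemma follows. This also completes the proof of Theorem~\ref{thm:thin}.
\end{proof}

\paragraph{Wrapping up the proofs of Theorems~\ref{thm:main} and~\ref{thm:fast}.}
Run the algorithm of Theorem~\ref{thm:partition}, and let $R=\sum_{x\notin Z}r(x)^z=O(\OPT)$. Put $m_0=\lceil C_3D\eps^{-\zeta}\rceil$ for a large constant $C_3$. Move to $Z$ the at most $m_0$ points with $r(x)^z>R/m_0$, and let $Y=\X\setminus Z$. The blocks are the nonempty sets $Y\cap P_j\cap\X_t$, with anchors $a_j$. Output the result $w$ of \textsc{Thin} together with the points of $Z$ at unit weight. The size is $O(D\eps^{-\zeta})$, the class weights are exact, and no further queries are made.

For the analysis only, move every stray in $Y$ to its anchor. The input of \textsc{Thin} does not change, so Theorem~\ref{thm:thin} applies to the moved instance. Let $v$ be either $w$ or the unit weights on $Y$. In both cases $v(x)r(x)^z\le20R/m_0$ for all $x\in Y$. By Theorem~\ref{thm:partition}, the cost of the move is
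\[
\sum_j\ \sum_{\text{strays }x\in Y\cap P_j}v(x)\,d(x,a_j)^z\le\frac{20R}{m_0}\cdot O(k\log n)=O(\theta_0^\zeta R)=O(\theta_0^zR).
\]
By Observation~\ref{obs:move}, the move changes $\cost(v,\C,\Gamma)^{1/z}$ by $O(\theta_0R^{1/z})$. It therefore changes $\cost(v,\C,\Gamma)+R$ by a factor $1\pm O(\theta_0)$. So Theorem~\ref{thm:thin}(b) also holds for the true locations.

Finally, $\cost(\X,\C,\Gamma)$ is the minimum of $\cost(Y,\C,\Gamma_1)+\cost(Z,\C,\Gamma_2)$ over the splittings $\Gamma=\Gamma_1+\Gamma_2$ into constraints for $Y$ and $Z$. The cost of the output is the same minimum with $w$ in place of $Y$. The two thus differ by $O(\theta_0)(\cost(\X,\C,\Gamma)+R)$. Since $R=O(\OPT)$ and $\OPT\le\cost(\X,\C,\Gamma)$, this is at most $\eps\cdot\cost(\X,\C,\Gamma)$ when $C_3$ is large. \qed

\section{Lower Bounds for Fair Coresets}\label{sec:lower}

\subsection{The Coreset Size}
\paragraph{The instances.}
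Let $G=\lfloor k/2\rfloor$ and $T=\max\{\Lambda,\lfloor\frac14\log_2n\rfloor\}$, and let $N=\Theta(\eps^{-\zeta})$ be as specified below. There are $GTN$ \emph{sites} $(g,t,j)\in[G]\times[T]\times[N]$, and each holds the same number $u$ of \emph{clients}. The classes, and a family $\mathcal J$ of subsets of $[T]$, are defined in one of two ways.
\begin{itemize}
\item If $T>\Lambda$, all clients are in class $1$, and $\mathcal J$ contains all subsets of $[T]$. For $J\subseteq[T]$ and $t\in[T]$, put $J^t=J$.
\item If $T=\Lambda$, the clients of $(g,t,j)$ are in class $t$, and $\mathcal J=\{\emptyset,[T]\}$. For $J\subseteq[T]$, put $J^t=[T]$ if $t\in J$, and $J^t=\emptyset$ otherwise.
\end{itemize}
In both cases $|\mathcal J|\le n^{1/4}$ and $J^t\in\mathcal J$, and
\begin{equation}\label{eq:rows}
t'\in J^t\iff t'\in J\qquad\text{whenever the indices $t$ and $t'$ have the same class.}
\end{equation}
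There are also at most $G|\mathcal J|\poly(N)$ \emph{facilities}, each present in $GTN$ copies, and fewer than $GTN$ padding points that bring the total to $n$. All these \emph{auxiliary} points are in class $1$. When the constant $c$ in Theorem~\ref{thm:size} is large, there are at most $\sqrt n$ of them.

Suppose that a fair coreset $w$ has size less than $GTN/2$. Then at least half of the sites are \emph{empty}, meaning that they hold no point of the coreset. Each facility has a copy outside the coreset, and we use only such copies as centers. We will describe an assignment of $\X$ to at most $k$ centers, let $\Gamma$ be its class counts, and show that $w$ overestimates the cost. Since $GTN=\Omega(k(\Lambda+\log n)\eps^{-\zeta})$, this proves Theorem~\ref{thm:size}.

\paragraph{The case $z\le2$.}
Let $N=\lfloor(32\eps)^{-2}\rfloor$. Let $\mathcal H$ be a multiset of $\poly(N)$ vectors in $\{\pm1\}^N$ whose coordinates are uniform and $4$-wise independent~\cite{ABI86}. Write $\varsigma_J(t)=1$ for $t\in J$, and $\varsigma_J(t)=-1$ otherwise. The facilities are the triples $(g,\chi,J)\in[G]\times\mathcal H\times\mathcal J$. Such a facility is at distance $1$ from the clients of $(g,t,j)$ if $\varsigma_J(t)\chi_j=-1$. All other nonzero distances are $2$, so this is a metric.

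Define $v_{g,t}\in\R^N$ by letting its $j$th entry be the coreset weight at the site $(g,t,j)$, minus $u$. Comparing the second and fourth moments gives $\mathbb E_{\chi\in\mathcal H}|\langle v,\chi\rangle|\ge\|v\|/\sqrt3$ for every $v$. If $a$ of the sites $(g,t,\cdot)$ are empty, then $\|v_{g,t}\|\ge u\sqrt a\ge ua/\sqrt N$. So we can choose $\chi^g\in\mathcal H$ for each $g$ such that
\[
\sum_{g,t}|\langle v_{g,t},\chi^g\rangle|\ge\frac{uGTN}{2\sqrt{3N}}\ge\frac n{4\sqrt N}\ge8\eps n.
\]
Let $J_g=\{t:\langle v_{g,t},\chi^g\rangle\ge0\}$. Assign the clients of $(g,t,\cdot)$ to the facility $(g,\chi^g,J_g^t)$, and assign the auxiliary points together with the clients of $(1,1,\cdot)$. This uses at most $2G\le k$ centers.

Put $\varphi(x)=\varsigma_{J_g}(t)\chi^g_j$ for a client $x$ of $(g,t,j)$, and $\varphi(x)=1$ for an auxiliary point. Let $\pi(x)=\frac{2^z+1}2+\frac{2^z-1}2\varphi(x)$. In our assignment, $x$ pays at most $\pi(x)$. By~\eqref{eq:rows}, a coreset point $x$ pays at least $\pi(x)$ per unit of weight at every center that $\Gamma$ allows for its class. Since $w(\X)=n$,
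\[
\cost(w,\C,\Gamma)-\cost(\X,\C,\Gamma)\ge\frac{2^z-1}2\sum_x(w(x)-1)\varphi(x)\ge\frac{2^z}4\big(8\eps n-\sqrt n\big)>\eps2^zn.
\]
This is a contradiction, because $\cost(\X,\C,\Gamma)\le2^zn$.

\paragraph{The case $z>2$.}
Let $L=\lfloor1/(100\eps)\rfloor$ and $N=\lceil L^z\rceil$. Distinct clients are at distance $1$. The facilities are the triples $(g,j,J)\in[G]\times[N]\times\mathcal J$. Such a facility is at distance $L$ from the clients of $(g,t,j)$ for $t\in J$. All other nonzero distances are $L+1$. Since $L\ge1$, this is a metric.

For each $g$, choose $j_g$ to maximize the size of $J_g=\{t:(g,t,j_g)\text{ is empty}\}$. For $t\in J_g$, assign the clients of $(g,t,j_g)$ to the facility $(g,j_g,J_g^t)$. The number $\mu$ of these clients lies between $uGT/2$ and $uGT$, so $n/(8L^z)\le\mu\le n/L^z$. Assign all other points to one client outside the coreset. This uses at most $G+1\le k$ centers, and
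\[
\cost(\X,\C,\Gamma)\le\mu L^z+(n-\mu)+\sqrt n(L+1)^z\le3n.
\]
By~\eqref{eq:rows}, a coreset point is at distance $L+1$ from every facility that $\Gamma$ allows for its class. So $\cost(w,\C,\Gamma)\ge\mu(L+1)^z+(n-\mu)$. The two costs differ by at least
\[
\mu L^{z-1}-\sqrt n(L+1)^z\ge12\eps n-\sqrt n(L+1)^z>3\eps n.
\]
This is again a contradiction, and Theorem~\ref{thm:size} follows. \qed

\subsection{Strong Queries in Polynomial Time}
\begin{proof}[Proof of Theorem~\ref{thm:clique}]
We are given a graph on a set $V$ of $N$ vertices. It is either $G(N,1/2)$, or $G(N,1/2)$ with a clique planted on a random set $K_0$ of size $\kappa$. Let $\X$ be the disjoint union of $V$ and of new sets $K_1,\dots,K_N$ of size $\kappa$, with the labels permuted at random. Two distinct points are at distance $1$ if they lie in a common set $K_i$, including $K_0$ when it exists. Otherwise they are at distance $4n$.

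Each weak answer is $1$ or $4n$, and the answers are drawn independently. Inside $V$, we answer $1$ with probability $2/3$ on an edge and never on a non-edge. Inside each of $K_1,\dots,K_N$, we answer $1$ with probability $2/3$. On all other pairs we answer $1$ with probability $1/3$. Given the metric, each answer is then wrong independently with probability $1/3$, so this is a valid weak oracle in both cases.

We answer strong queries as if there were no planted clique, and we stop the algorithm if it exceeds its time or query budget. We \emph{accept} if it outputs a set of size at most $n/10$ that contains $V$.

Suppose that there is no planted clique, so the strong answers are correct. Let $v\in V$. Take as centers the points of $V\setminus\{v\}$ and one point of each $K_i$. The unconstrained cost of $\X$ is at least $4n$, while a set of total weight $n$ that avoids $v$ has cost at most $n$. So every fair $(k,1/2)$-coreset contains $V$, and we accept with probability at least $0.9$.

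Suppose that there is a planted clique, and consider the ideal run with correct strong answers. Given the metric, the weak answers and the coins of the algorithm, $K_0$ is uniform among the $N+1$ clusters of size $\kappa$. So the ideal run queries a point of $K_0$ with probability at most $(k/10)/(N+1)\le0.2$. It outputs a set of size at most $n/10$ that contains $K_0$ with probability at most $n/(10\kappa(N+1))\le0.2$. The simulated run agrees with the ideal run unless a point of $K_0$ is queried. Hence we accept with probability at most $0.4$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABI86} N. Alon, L. Babai, and A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms}, 1986.
\bibitem{AGJLV26} A. Anand, A. Gupta, R. Jayaram, E. Lee, and A. Vakilian. Approximating minimum spanning trees in metrics under semi-random corruptions. arXiv:2610.40594, 2026.
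\bibitem{BFS24} S. Bandyapadhyay, F. V. Fomin, and K. Simonov. On coresets for fair clustering in metric and Euclidean spaces and their applications. arXiv:2007.10137.
\bibitem{BDJW24} M. Bateni, P. Dharangutte, R. Jayaram, and C. Wang. Metric clustering and MST with strong and weak distance oracles. \emph{COLT}, 2024.
\bibitem{BCJ22} V. Braverman, V. Cohen-Addad, S. H.-C. Jiang, R. Krauthgamer, C. Schwiegelshohn, M. B. Toftrup, and X. Wu. The power of uniform sampling for coresets. \emph{FOCS}, 2022.
\bibitem{BDJ25} V. Braverman, P. Dharangutte, S. H.-C. Jiang, H.-A. Nguyen, C. Wang, Y. Zhang, and S. Zhou. Relative error fair clustering in the weak-strong oracle model. arXiv:2506.12287, 2025.
\bibitem{Chen09} K. Chen. On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications. \emph{SIAM J. Comput.}, 2009.
\bibitem{CKLV17} F. Chierichetti, R. Kumar, S. Lattanzi, and S. Vassilvitskii. Fair clustering through fairlets. \emph{NeurIPS}, 2017.
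\bibitem{CLSS22} V. Cohen-Addad, K. G. Larsen, D. Saulpic, and C. Schwiegelshohn. Towards optimal lower bounds for $k$-median and $k$-means coresets. \emph{STOC}, 2022.
\bibitem{CL19} V. Cohen-Addad and J. Li. On the fixed-parameter tractability of capacitated clustering. \emph{ICALP}, 2019.
\bibitem{DT98} J.-C. Deville and Y. Till\'e. Unequal probability sampling without replacement through a splitting method. \emph{Biometrika}, 1998.
\bibitem{DEG16} K. Dutta, E. Ezra, and A. Ghosh. Two proofs for shallow packings. \emph{Discrete Comput. Geom.}, 2016.
\bibitem{FJV26} Z. Friggstad, M. Jamshidian, and A. Vakilian. $k$-Center under weak and strong distance oracles with an application to minimum sum of radii clustering. arXiv:2611.00461, 2026.
\bibitem{HJV19} L. Huang, S. H.-C. Jiang, and N. K. Vishnoi. Coresets for clustering with fairness constraints. \emph{NeurIPS}, 2019.
\bibitem{HLLW25} L. Huang, J. Li, P. Lu, and X. Wu. Coresets for constrained clustering: general assignment constraints and improved size bounds. arXiv:2301.08460.
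\bibitem{LR99} T. Leighton and S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM}, 1999.
\bibitem{MS17} A. Mazumdar and B. Saha. Clustering with noisy queries. \emph{NeurIPS}, 2017.
\bibitem{MP03} R. R. Mettu and C. G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 2003.
\bibitem{PSS26} M. Prabhu, C. Schwiegelshohn, and S. Shyam. The price of capacities for clustering coresets. arXiv:2612.07399, 2026.
\bibitem{PSSW26} M. Prabhu, C. Schwiegelshohn, S. Shyam, and E. Waingarten. Coresets for capacitated clustering via dual concentration. arXiv:2611.09600, 2026.
\bibitem{PBJ26} P. Pradhan, A. Bhattacharya, and R. Jaiswal. Improved algorithms for clustering with noisy distance oracles. arXiv:2602.18389, 2026.
\bibitem{REGS26} R. Raychaudhury, A. Esmailpour, S. Galhotra, and S. Sintos. Metric $k$-clustering using only weak comparison oracles. arXiv:2601.19333, 2026.
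\bibitem{SSS19} M. Schmidt, C. Schwiegelshohn, and C. Sohler. Fair coresets and streaming algorithms for fair $k$-means. \emph{WAOA}, 2019.
\bibitem{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}
\end{document}
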